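# Design-Aware Debiasing: Gaussian Inference for Regularized Regression on Arbitrary Fixed Designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the proportional regime, the theory of debiased estimators rests on a model for the design: either the rows are independent with a known covariance, or the singular vectors are in generic position. We dispense with such a model. The design may be any deterministic matrix with bounded operator norm and columns of comparable length. The coefficients are independent and bounded, and need not be sparse. We introduce Design-Aware Debiasing, which corrects a strongly convex regularized estimator, such as the Elastic Net, in a direction computed from the data by quadratic programming. For even penalties and symmetric coefficients it requires no covariance matrix, prior or noise level. We prove that each coordinate is asymptotically normal, uniformly over the values of any bounded number of coefficients, provided that one computable quantity attached to that coordinate stays bounded. If that quantity is unbounded, no estimator has this property with bounded variance. For i.i.d. coefficients of unknown law, we construct intervals whose false coverage proportion converges to the nominal level.

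Two consequences stand out. First, correlated designs with more features than samples can be debiased without knowing or estimating their covariance. Second, on right-rotationally invariant designs our estimator is asymptotically equal to the Spectrum-Aware estimator of Li and Sur, so the added generality costs no efficiency there.

## 1. Introduction

A confidence interval built on a regularized estimator must first undo its shrinkage. Consider the linear model and estimator

$$
y=X\beta^\star+\varepsilon,\qquad \hat\beta=\arg\min_{b\in\mathbb R^p}\ \tfrac12\|y-Xb\|^2+\sum_{k=1}^p h(b_k),
$$

where $X\in\mathbb R^{n\times p}$ and $h$ is convex. We scale the problem so that $\|X\|_{\rm op}$ and the individual coefficients are of order one. On this scale, an error of order one in a coordinate is the parametric rate. We write $A=X^\top X$, and use $x_k$ for the columns of $X$ and $e_k$ for the standard basis vectors.

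The first debiasing methods [12, 22, 24] add a linear function of the residual to $\hat\beta_j$. They apply to fixed designs, but the signal must be sparse enough for the leftover bias to vanish. When $n$, $p$ and the number of nonzero coefficients are comparable, that bias does not vanish and must instead be shown to be Gaussian. For Gaussian rows with known covariance, the degrees-of-freedom adjustment achieves this [2, 3, 5, 13]. Li and Sur [14] replaced it by a scalar computed from the eigenvalues of $A$. Their Spectrum-Aware estimator is valid when the right singular vectors of $X$ are Haar distributed. It is also valid in the spectral universality class [8, 23], where every power of $A$ is entrywise close to a multiple of the identity.

This leaves three gaps. First, a single pair of correlated columns takes a design outside that class. Second, the methods that allow correlated columns need the population covariance, or a large unlabeled sample from which to estimate it. Third, the guarantee in [14] for a prescribed coefficient needs an exchangeable signal. Li and Sur's experiments on speech, genomic, financial and image data point to the theorem one would like to have. There the design is a fixed real matrix and only the coefficients and noise are random.

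We prove such a theorem. Let $\Theta$ be the diagonal matrix with entries $1/h''(\hat\beta_k)$, slightly smoothed. For a coordinate $j$ and a level $\mu>0$, solve

$$
\min_{g\in\mathbb R^n}\ \|g\|^2+\zeta^\top\Theta\zeta\quad\text{subject to}\quad \zeta=e_j-X^\top g,\quad \|\zeta\|_\infty\le\mu, \tag{1.1}
$$

and put $s=g-X\Theta\zeta$. Let $\hat s_j$ be the average of $s$ over a geometric grid of levels. The *Design-Aware* estimator is

$$
\hat\beta^u_j=\hat\beta_j+\hat s_j^\top(y-X\hat\beta). \tag{1.2}
$$

With $\Theta=0$, (1.1) is the program of Javanmard and Montanari [12]. The added term makes their program valid for dense signals.

Our contributions are as follows.

1. We prove a finite-sample Gaussian approximation for (1.2), in total variation and for each coordinate, on an arbitrary fixed design (Theorem 3.3). Asymmetric signals need an additional centering. The only condition on the dependence between columns is that the Javanmard–Montanari program have bounded value.
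2. We show that this condition is necessary for any estimator (Theorem 4.1).
3. For designs with random column signs, we obtain normality for every fixed bounded signal, without generic singular vectors or exchangeability (Corollary 3.5).
4. For i.i.d. coefficients, we give data-driven intervals with asymptotically exact false coverage proportion (Theorem 3.6 and Proposition 3.7).
5. We show that (1.2) reduces to the Spectrum-Aware estimator on right-rotationally invariant designs (Theorem 4.3).

Data-dependent reaction terms for a given matrix go back to the adaptive TAP heuristic of Opper and Winther [19]. Liu [15] studies a debiased Lasso with coordinate-specific adjustments and proves update formulas for it, leaving Gaussian limits open. Gorini et al. [11] analyze first-order methods on further classes of deterministic matrices. Our proof uses no message passing or fixed-point equations. It combines Chatterjee's second-order Poincaré method [6] with an energy-increment argument, similar in spirit to correlation rounding [20], and an entropy bound for data-dependent selection [21].

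### 1.1 Intuition via the ridge estimator

For $h(b)=\lambda b^2/2$ we have $\Theta=I/\lambda$. A direct calculation shows that $\hat\beta_j+s^\top(y-X\hat\beta)=g^\top y$, so the error is

$$
g^\top\varepsilon-\zeta^\top\beta^\star .
$$

The classical analysis bounds the second term by $\|\zeta\|_\infty\|\beta^\star\|_1$. If the coefficients are independent, that term is a sum of small independent variables, and Lindeberg's theorem applies whatever the design. A scalar adjustment can cancel only the entry $\zeta_j$. When $x_j$ is strongly correlated with $x_k$, the entry $\zeta_k$ stays large and the error inherits the non-Gaussian law of $\beta^\star_k$. The constraint in (1.1) cancels all large entries.

The ridge case is thus elementary. For a nonlinear estimator, $g$ is approximately the gradient of (1.2) in $y$, and the same vector $\zeta$ controls its second derivatives. The difficulty is that $s$ now depends on the data, through discontinuous functions in the case of the Elastic Net. We show that at most levels of the grid few constraints are active, and that this dependence is then harmless.

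### 1.2 Notable outcome: unknown covariance

Suppose that the rows of $X$ are Gaussian with an unknown, well-conditioned covariance and that $p/n>1$. Lu [16] shows that, over a Euclidean ball of signals, the minimax rate for a linear functional is polynomially slower than the parametric rate. Our results give the parametric rate and a Gaussian limit once the nuisance coefficients are bounded and have random signs. The same holds for sub-Gaussian rows and for the ellipsoidal designs proposed in [14], which have dependent rows as well as dependent columns.

### 1.3 Organization

Section 2 states the assumptions. Section 3 defines the procedure and gives its guarantees. Section 4 treats necessity and the comparison with Spectrum-Aware Debiasing, and Section 5 discusses limitations. All proofs are in the Supplementary Material.

## 2. Assumptions and Preliminaries

### 2.1 Design matrix, signal and noise

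**Assumption 1 (Design).** The matrix $X$ is deterministic, $\|X\|_{\rm op}\le1$, and $\|x_k\|^2\ge\kappa>0$ for all $k$.

Any other bound on the operator norm reduces to this one by rescaling. For a random design independent of the signal and noise, our results apply conditionally on $X$.

**Definition 2.1 (Inflation factor).** For $\mu>0$, let

$$
v_j(\mu)=\min\{\|g\|^2:\ \|X^\top g-e_j\|_\infty\le\mu\},
$$

with $v_j(\mu)=\infty$ if no $g$ is feasible.

The value $v_j(0)$ is the classical variance factor of least squares, which is typically infinite when $p>n$. For $\mu>0$, convex duality gives $v_j(\mu)^{1/2}=\sup_u(u_j-\mu\|u\|_1)_+/\|Xu\|$. Thus $v_j(\mu)$ is large only if $x_j$ is nearly a combination of other columns with $\ell_1$ norm at most $1/\mu$.

**Example 2.2.** If all entries of $A\Sigma^{-1}-I$ are at most $\mu$ in absolute value for some matrix $\Sigma$, then $g=X\Sigma^{-1}e_j$ shows that $v_j(\mu)\le\|\Sigma^{-1}\|_{\rm op}^2$. Take $\Sigma=\mathbb EA$, assumed well conditioned, and $n\asymp p$. Standard concentration bounds then allow $\mu\asymp\sqrt{\log p/p}$ with high probability for independent sub-Gaussian rows. They allow the same for $X=Z\Sigma_0^{1/2}$ with $Z$ right-rotationally invariant and of bounded norm. In the spectral universality class, a scalar $\Sigma$ works with $\mu=p^{-1/2+o(1)}$. Here $\Sigma$ only certifies the condition. The procedure never uses it.

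**Assumption 2 (Signal and noise).** The entries of $\beta^\star$ are independent, take values in $[-\Lambda,\Lambda]$, and may have different laws. The noise $\varepsilon\sim N(0,\sigma^2I_n)$, with $\sigma>0$, is independent of $\beta^\star$.

For $I\subset[p]$ and $b\in[-\Lambda,\Lambda]^I$, we write $\mathbb P_{I,b}$ for the model in which $\beta^\star_I=b$ and the other coefficients keep their laws.

### 2.2 Penalty function

Let $\eta(x)=\arg\min_b\{\frac12(b-x)^2+h(b)\}$ be the proximal map of $h$.

**Assumption 3 (Penalty).** The function $h(b)-\lambda b^2/2$ is finite and convex for some $\lambda>0$, and $\eta'$ has total variation at most $V$.

The ridge, Elastic Net and Huber-plus-ridge penalties satisfy this assumption. It implies $0\le\eta'\le\rho$, where $\rho=1/(1+\lambda)$. For $\delta>0$, define

$$
d_\delta(x)=\frac{\eta(x+\delta)-\eta(x-\delta)}{2\delta},\qquad d_0=\eta'.
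$$

Then $d_\delta$ takes values in $[0,\rho]$, is $\delta^{-1}$-Lipschitz, and satisfies $\int|d_\delta-d_0|\le V\delta$. Set

$$
\hat\varepsilon=y-X\hat\beta,\qquad r=\hat\beta+X^\top\hat\varepsilon,\qquad D_\delta=\operatorname{diag}(d_\delta(r_k)),\qquad \Theta_\delta=D_\delta(I-D_\delta)^{-1}.
$$

For the Elastic Net with quadratic part $\lambda b^2/2$, the entries of $\Theta_0$ are $1/\lambda$ on the selected coordinates and $0$ elsewhere.

Throughout, $C$ and $c$ are positive constants that depend only on $\kappa,\Lambda,\sigma,\lambda,V$ and on the bounds $\bar v$ and $k_0$ introduced below. They can be taken uniform for $\sigma$ in a compact subset of $(0,\infty)$. A subscript indicates any further dependence.

## 3. Design-Aware Debiasing

### 3.1 Well-definedness of the program

Fix an integer $L\ge2$ and put $\mu_l=4^{-l}$.

**Proposition 3.1.** *Suppose that $\|X\|_{\rm op}\le1$, and let $\Theta,\Theta'$ be diagonal with entries in $[0,1/\lambda]$.*

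*(a) If $v_j(\mu)\le\bar v$, then (1.1) has a unique solution, and $\|g\|+\|\zeta\|+\|s\|\le C$. A feasible $g$ is the solution if and only if $s=Xm$ for some $m$ with $m^\top\zeta=\mu\|m\|_1$. Such an $m$ is supported on the active set $S=\{k:|\zeta_k|=\mu\}$.*

*(b) The solutions for $\Theta$ and $\Theta'$ satisfy*
$$\|g'-g\|+\|\zeta'-\zeta\|+\|s'-s\|\le C\|(\Theta'-\Theta)\zeta\|.$$

*(c) Suppose that $v_j(\mu_{L+1})\le\bar v$. Let $\zeta^l$ be the solution at level $\mu_l$, and let $N_l=\#\{k:|\zeta^l_k|>\mu_l/2\}$. Then $\sum_{l=1}^L\mu_l^2N_l\le C$.*

Each term in (c) could be of order one on its own. The point is that the whole sum is bounded, whatever the value of $L$.

### 3.2 The procedure

**Definition 3.2 (Design-Aware Debiasing).** Put $\delta=L^{-1/8}$ and $\Theta=\Theta_\delta$. Solve (1.1) at the levels $\mu_1,\dots,\mu_L$. Let $\hat g_j,\hat\zeta_j,\hat s_j$ be the averages of the $L$ values of $g,\zeta,s$, and define $\hat\beta^u_j$ by (1.2). The *centered* version is

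$$
\hat\beta^c_j=\hat\beta_j+\hat s_j^\top(\hat\varepsilon-\bar\varepsilon)-\nu_j,
$$

where $\bar\varepsilon=\mathbb E\hat\varepsilon$ and the constant $\nu_j$ is chosen so that $\mathbb E(\hat\beta^c_j-\beta^\star_j)=0$.

Suppose that $h$ is even and every coefficient has a symmetric law, for instance a fixed magnitude with a random sign. Then $\hat\beta$ and $\hat\varepsilon$ are odd in $y$ and $\hat s_j$ is even. Hence $\bar\varepsilon=0$, $\nu_j=0$ and $\hat\beta^c=\hat\beta^u$. We call this the *symmetric case*. In it, the estimator depends only on $(X,y,h,L)$. Section 3.4 estimates the centering for asymmetric i.i.d. coefficients.

### 3.3 Asymptotic normality

Let $\Omega$ be the covariance matrix of $\hat\beta^c-\beta^\star$ under Assumption 2, on the coordinates where the estimator is defined. Write $\tau_j^2=\Omega_{jj}$ and $\omega_L=\exp(-c\sqrt{\log L})$, for a small constant $c$.

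**Theorem 3.3 (Asymptotic normality).** *Suppose that Assumptions 1–3 hold. Let $|I|\le k_0$, and let $a$ be a unit vector supported on coordinates $j\in I$ with $v_j(\mu_{L+1})\le\bar v$. Then $\sigma-C\omega_L\le(a^\top\Omega a)^{1/2}\le C$. Moreover, for every $b\in[-\Lambda,\Lambda]^I$, under $\mathbb P_{I,b}$,*

$$
d_{\rm TV}\Big(a^\top(\hat\beta^c-\beta^\star),\ N(0,a^\top\Omega a)\Big)\le C\omega_L .
$$

*In the symmetric case, this is a statement about $\hat\beta^u$.*

**Remark 3.4.** The bound does not involve $n$ or $p$, and it tends to zero as $L\to\infty$. In Example 2.2 one may take $L\asymp\log p$. The Gaussian law does not depend on $b$, so it is valid under the null hypothesis $\beta^\star_j=0$ and under each alternative. If $\eta'$ is Lipschitz, one may take $\delta=0$. The proof then gives $L^{-1/2}$ in place of $\omega_L$, with $C$ depending also on the Lipschitz constant.

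The randomness can be moved from the signal to the design.

**Corollary 3.5 (Fixed signals).** *Let $X=X_0E$, where $X_0$ satisfies Assumption 1 and $E$ is a diagonal matrix of independent uniform signs, independent of the Gaussian noise. Let $h$ be even and satisfy Assumption 3, and let $\beta^\star\in[-\Lambda,\Lambda]^p$ be deterministic. If $v_j(\mu_{L+1})\le\bar v$, then $\hat\beta^u_j-\beta^\star_j$ is within $C\omega_L$ in total variation of a centered Gaussian variable with variance at most $C$.*

The spectral universality class consists of designs $X_0E$ whose spectrum converges and whose singular vectors are generic. Corollary 3.5 needs neither property.

### 3.4 Inference

Consider a sequence of designs with $p\to\infty$.

**Assumption 4.** The coefficients are i.i.d. with an unknown law $\pi$. There are sets $J\subset[p]$ with $\liminf|J|/p>0$ such that, for each fixed $\mu>0$, $\max_{j\in J}v_j(\mu)\le\bar v$ for all large $p$.

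Let $\hat\pi$ be an estimated law on $[-\Lambda,\Lambda]$ and $\hat\sigma>0$ an estimated noise level. Evaluate $\bar\varepsilon$, $\nu_j$ and $\tau_j$ under the model $(X,\hat\pi,\hat\sigma)$, which can be simulated. Denote the resulting centered estimator by $\tilde\beta_j$ and the standard error by $\hat\tau_j$.

**Theorem 3.6 (Data-driven inference).** *Suppose that Assumptions 1–4 hold and that $W_2(\hat\pi,\pi)+|\hat\sigma-\sigma|\to0$ in probability. For every Borel set $\mathcal B$ and every $t\in\mathbb R$,*

$$
\lim_{L\to\infty}\limsup_{p\to\infty}\ \mathbb E\left|\frac{\#\{j\in J:\ \beta^\star_j\in\mathcal B,\ \tilde\beta_j-\beta^\star_j\le t\hat\tau_j\}}{|J|}-\pi(\mathcal B)\Phi(t)\right|=0 .
$$

Let $L$ grow slowly enough with $p$. Taking $\mathcal B=\mathbb R$ shows that the intervals $\tilde\beta_j\pm\Phi^{-1}(1-\alpha/2)\hat\tau_j$ have false coverage proportion tending to $\alpha$. If $\pi(\{0\})>0$, taking $\mathcal B=\{0\}$ gives the same limit for the false positive rate.

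The next result supplies the estimates, using the recursive moment matching of Fan, Shen, Wang and Wu [10].

**Proposition 3.7.** *Suppose that Assumptions 1, 2 and 4 hold, together with the following.*

- *Either $\pi$ is known to be symmetric, or $\|X\mathbf 1\|\to\infty$.*
- *Either $\sigma$ is known, or $n=O(p)$ and the eigenvalues of $XX^\top$ have empirical variance bounded away from zero.*

*Then the estimators constructed in Section C.3 satisfy $W_2(\hat\pi,\pi)+|\hat\sigma-\sigma|\to0$ in probability.*

## 4. Sharpness and Comparison with Spectrum-Aware Debiasing

### 4.1 Necessity of the design condition

Call a sequence of estimators $T_p$ of $\beta^\star_j$ *regular Gaussian with variances $\tau_p^2$* if, for each fixed $k_0$, the law of $T_p-b_j$ under $\mathbb P_{I,b}$ is within $o(1)$ of $N(0,\tau_p^2)$ in total variation. The convergence must be uniform over $I\ni j$ with $|I|\le k_0$ and over $b\in[-\Lambda,\Lambda]^I$. Put

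$$v_j^*=\sup_{\mu>0}\limsup_{p\to\infty}v_j(\mu).$$

**Theorem 4.1 (Characterization).** *Under Assumptions 1–3, every regular Gaussian estimator satisfies $\limsup_p\tau_p^2\ge\sigma^2v_j^*$. If $v_j^*<\infty$, then $\hat\beta^c_j$ is regular Gaussian with bounded variances for a suitable sequence $L\to\infty$. Thus a regular Gaussian estimator with bounded variances exists if and only if $v_j^*<\infty$.*

**Remark 4.2.** Some randomness in the signal or design is indispensable when $p>n$. The projection onto the kernel of $X$ has trace at least $p-n$. One of its columns $u$ therefore has $u_j\ge1-n/p$ and $\|u\|_\infty\le1$. The signals $0$ and $\Lambda u$ generate the same data but differ in coordinate $j$.

### 4.2 Right-rotationally invariant designs

The estimator of [14] is $\hat\beta^{\rm SA}=\hat\beta+X^\top\hat\varepsilon/\widehat{\sf adj}$, where the scalar $\widehat{\sf adj}$ solves their spectral equation.

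**Theorem 4.3.** *Suppose that the assumptions of [14, Theorem 3.1] hold with $\|X\|_{\rm op}\le1$. Let $h$ be even and satisfy Assumption 3. Let the coefficients be i.i.d. from a symmetric law on $[-\Lambda,\Lambda]$ other than the point mass at zero. Then, for every $j$ and $t>0$,*

$$
\lim_{L\to\infty}\limsup_{p\to\infty}\mathbb P\big(|\hat\beta^u_j-\hat\beta^{\rm SA}_j|>t\big)=0 .
$$

The procedure therefore finds the Spectrum-Aware adjustment without being told that the design is invariant. It keeps whatever reduction in variance the penalty provides in that setting.

## 5. Discussion

The results have four main limitations.

- The rate in Theorem 3.3 is slow, because it must cover designs with correlations at every scale. We do not know the best uniform rate, and we have not studied finite-sample performance numerically.
- The penalty must be strongly convex, which excludes the pure Lasso.
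- The coefficients must be bounded and the noise Gaussian.
- Theorem 3.3 holds for each coordinate, but the estimated centering and standard errors are justified only on average over coordinates, and only for i.i.d. coefficients.

A further question is whether the same idea can debias a posterior mean on an arbitrary design. That would be a natural route to the shortest possible intervals.

# Supplementary Material

## A. Preliminaries

Unless marked otherwise, $\nabla$ denotes the gradient or Jacobian in $y$. It exists almost surely for locally Lipschitz functions, because $y$ has a density. We often use the fact that the gradient of a Lipschitz function vanishes almost everywhere on its zero set. The lemmas of this section hold for every product law on $[-\Lambda,\Lambda]^p$, and so also under $\mathbb P_{I,b}$.

### A.1 The regularized estimator

For a diagonal matrix $D$ with entries in $[0,\rho]$, put $\Theta=D(I-D)^{-1}$ and $B=I-A$, and define

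$$
G=(I-BD)^{-1},\qquad W=(I+A\Theta)^{-1}=(I-D)G,\qquad P=WA=X^\top(I+X\Theta X^\top)^{-1}X .
$$

Since $\|B\|_{\rm op}\le1$ and $0\preceq\Theta\preceq I/\lambda$, we have

$$
\|G\|_{\rm op},\|W\|_{\rm op}\le\frac1{1-\rho},\quad (1-\rho)A\preceq P\preceq A,\quad W=I-P\Theta,\quad \Theta W=W^\top\Theta. \tag{A.1}
$$

A subscript $\delta$ or $0$ means that $D=D_\delta$ or $D=D_0$.

The optimality condition for $\hat\beta$ reads $\hat\beta=\eta(r)$, so $r=X^\top y+B\eta(r)$. For two responses $y$ and $y'$ it follows that

$$
r'-r=GX^\top(y'-y), \tag{A.2}
$$

where $D$ holds the difference quotients of $\eta$ between $r_k$ and $r'_k$. Hence $r$, $\hat\beta$ and $X^\top\hat\varepsilon$ are $C$-Lipschitz functions of $X^\top y$, and $\hat\varepsilon$ is $C$-Lipschitz in $y$. Moreover,

$$
\nabla\hat\beta=\Theta_0W_0X^\top\ \text{ a.s.},\qquad \|\Theta_\delta'-\Theta_\delta\|_F\le C\delta^{-1}\|X^\top(y'-y)\|. \tag{A.3}
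$$

The chain rule applies in the first formula because each $r_k$ has a density, by the slope bound in the proof of Lemma A.3.

### A.2 A Gaussian representation

We move part of the noise into the signal, as in [9]. The smoothed coefficients satisfy good functional inequalities (compare [1]). We need the following stronger fact.

**Lemma A.1.** *Let $\beta\in[-\Lambda,\Lambda]$ be independent of $\xi\sim N(0,1)$. The increasing map $T$ that transports $N(0,1)$ to the law of $\beta+\sigma\xi$ satisfies $0<T'\le C$ and $|T''|\le C$.*

*Proof.* Let $f$ be the density of $\beta+\sigma\xi$. Comparing distribution functions gives $|T(z)-\sigma z|\le\Lambda$. Let $\ell=\phi/(1-\Phi)$ be the normal hazard function. It is increasing and 1-Lipschitz, and $\ell(x)\ge x$.

The hazard function of $f$ at $x$ is a weighted average of the values $\sigma^{-1}\ell((x-\beta)/\sigma)$. Since $T'(z)$ is the ratio of the two hazards, $T'(z)=\sigma\ell(z)/\ell(z+t)$ for some $|t|\le2\Lambda/\sigma$. For $z\ge0$ this gives $|T'(z)-\sigma|\le C/(1+|z|)$. Replacing $\beta$ by $-\beta$ gives the same bound for $z\le0$.

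Finally, differentiate $T'f(T)=\phi$ and use $f'(x)/f(x)=-x/\sigma^2+O(1)$. We obtain $T''/T'=z(T'-\sigma)/\sigma+O(1)=O(1)$. ∎

Put $\Xi=\sigma(I-XX^\top)^{1/2}$. We may realize the noise as $\varepsilon=\sigma X\xi+\Xi z^{(2)}$, with independent standard Gaussian vectors $\xi$ and $z^{(2)}$. Then

$$
y=X\theta+\Xi z^{(2)},\qquad \theta_k=\beta^\star_k+\sigma\xi_k=T_k(z^{(1)}_k), \tag{A.4}
$$

where $z=(z^{(1)},z^{(2)})$ is standard Gaussian. If $\beta^\star_k$ equals a constant $b_k$, then $T_k(z)=b_k+\sigma z$.

Thus $y$ is a $C$-Lipschitz function of $z$. The Gaussian Poincaré and logarithmic Sobolev inequalities [4] give

$$
\operatorname{Var}f(y)\le C\,\mathbb E\|\nabla f\|^2,\qquad \operatorname{Ent}(f(y)^2)\le C\,\mathbb E\|\nabla f\|^2. \tag{A.5}
$$

In addition, Lipschitz functions of $y$ are sub-Gaussian about their means.

### A.3 Data-dependent projections

For $S\subset[p]$, let $\Pi_S$ be the orthogonal projection onto the span of $\{x_k:k\in S\}$. For a random set $S$, define

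$$\mathcal H(S)=\sum_k\alpha_k\log(e/\alpha_k),\qquad \alpha_k=\mathbb P(k\in S).$$

This quantity bounds both $\mathbb E|S|$ and the Shannon entropy of $S$. It is subadditive under unions.

**Lemma A.2.** *(a) For a Lipschitz function $f$ and an event $\mathcal E$ of probability $\alpha>0$,*

$$\log(1/\alpha)\,\mathbb E[f^21_{\mathcal E}]\le\operatorname{Ent}(f^2)+\mathbb Ef^2 .$$

*(b) Let $u=u(y)\in\mathbb R^n$ be $C$-Lipschitz with $\|\mathbb Eu\|\le C$. For any random set $S$ on the same probability space, $\mathbb E\|\Pi_Su\|^2\le C\mathcal H(S)$.*

*Proof.* (a) Apply the entropy inequality $\mathbb E[f^2Y]\le\operatorname{Ent}(f^2)+\mathbb Ef^2\log\mathbb Ee^Y$ with $Y=\log(1/\alpha)1_{\mathcal E}$, for which $\mathbb Ee^Y\le2$.

(b) Fix a nonempty set $S_0$. By (A.5), $\mathbb E\|\Pi_{S_0}u\|^2\le C|S_0|$. The norm $\|\Pi_{S_0}u\|$ is Lipschitz, so concentration gives $\mathbb E\exp(c\|\Pi_{S_0}u\|^2)\le e^{C|S_0|}$. By Jensen's inequality,

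$$
c\,\mathbb E\big[\|\Pi_{S_0}u\|^2\mid S=S_0\big]\le C|S_0|+\log\frac1{\mathbb P(S=S_0)} .
$$

Now average over $S_0$. ∎

### A.4 Smoothing the curvature

**Lemma A.3.** *Let $w:\mathbb R^n\to\mathbb R^p$ be Lipschitz with $\|w\|\le C$ and $\|\nabla w\|_F\le R$, where $R\ge1$. For every measurable $f\ge0$,*

$$\mathbb E\sum_kf(r_k)w_k^2\le CR\int f .$$

*Proof.* Fix $k$. Condition on $\beta^\star$ and on the part of $\varepsilon$ orthogonal to $x_k$, so that $y=y_0+\sigma t\,x_k/\|x_k\|$ with $t\sim N(0,1)$. For every admissible $D$ we have $(GA)_{kk}\ge P_{kk}\ge(1-\rho)\|x_k\|^2$. By (A.2), $r_k$ therefore increases in $t$ with slope at least $\sigma(1-\rho)\sqrt\kappa$. Hence

$$\mathbb E_t[f(r_k)w_k^2]\le C\Big(\int f\Big)\sup_tH(t)^2,\qquad H=w_k\sqrt\phi .$$

We have $\sup H^2\le\|H\|_{L^2(\mathbb R)}\|H'\|_{L^2(\mathbb R)}$ and $\|H\|_{L^2(\mathbb R)}^2=\mathbb E_tw_k^2$. Integration by parts gives $\|H'\|^2_{L^2(\mathbb R)}\le\mathbb E_t(\partial_tw_k)^2+\frac12\mathbb E_tw_k^2$. Finally, $|\partial_tw_k|\le\sigma\|\nabla w_k\|$. Take expectations, sum over $k$, and apply the Cauchy–Schwarz inequality. ∎

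**Lemma A.4.** *For a deterministic vector $w_0$ with $\|w_0\|\le C$ and for $0<\delta<1$,*

$$
\big(\mathbb E\|(\Theta_\delta-\Theta_0)W_\delta w_0\|^2\big)^{1/2}\le C\exp\big(-c\sqrt{\log(1/\delta)}\big).
$$

*Proof.* Entrywise, $|\Theta_\delta-\Theta_0|\le C|D_\delta-D_0|$ and $|W_\delta w_0|\le|G_\delta w_0|$. It therefore suffices to bound $(D_\delta-D_0)G_\delta w_0$.

Let $T$ be the largest integer with $\rho^{2T(T+1)}\ge\delta$. We may assume $T\ge1$, since otherwise the bound is trivial. Put $\delta_t=\rho^{2Tt}$ and define

$$
w^0=0,\qquad w^t=w_0+BD_{\delta_t}w^{t-1}\quad(1\le t\le T).
$$

Then $\|w^t\|\le C$. Also $\|\nabla w^t\|_F\le\rho\|\nabla w^{t-1}\|_F+C/\delta_t$, so $\|\nabla w^t\|_F\le C/\delta_t$. Since $\int|d_{\delta_t}-d_\delta|^2\le C\delta_t$, Lemma A.3 gives

$$
\mathbb E\|(D_{\delta_t}-D_\delta)w^{t-1}\|^2\le C\delta_t/\delta_{t-1}=C\rho^{2T}.
$$

In the same way, $\mathbb E\|(D_\delta-D_0)w^T\|^2\le C\delta/\delta_T\le C\rho^{2T}$.

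The identity

$$
w^t-G_\delta w_0=BD_\delta(w^{t-1}-G_\delta w_0)+B(D_{\delta_t}-D_\delta)w^{t-1}
$$

shows that $\|w^T-G_\delta w_0\|_{L^2}\le C\rho^T$. Hence $\|(D_\delta-D_0)G_\delta w_0\|_{L^2}\le C\rho^T$, and the choice of $T$ gives the claim. ∎

## B. Proofs for Design-Aware Debiasing

### B.1 Properties of the program

*Proof of Proposition 3.1.* Let $Q(g)$ be half the objective in (1.1). It is 1-strongly convex, and its gradient is $g-X\Theta\zeta=s$. The feasible set is a polyhedron that does not depend on $\Theta$.

(a) Evaluating $Q$ at the minimizer in Definition 2.1 shows that $\min Q\le C$, which gives the bounds. The characterization of the solution is the Karush–Kuhn–Tucker condition.

(b) The two variational inequalities give $\langle s'-s,g'-g\rangle\le0$, while

$$
s'-s=(I+X\Theta'X^\top)(g'-g)-X(\Theta'-\Theta)\zeta .
$$

Thus $\|g'-g\|\le\|(\Theta'-\Theta)\zeta\|$, and the other two bounds follow.

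(c) The feasible sets decrease with $l$, so $\frac12\|g^{l+1}-g^l\|^2\le Q(g^{l+1})-Q(g^l)$. Since $\|\zeta^{l+1}\|_\infty\le\mu_l/4$,

$$\|g^{l+1}-g^l\|^2\ge\|\zeta^{l+1}-\zeta^l\|^2\ge N_l\mu_l^2/16 .$$

Summing over $l$ telescopes to at most $2Q(g^{L+1})\le C$. ∎

The definitions of $\zeta$ and $s$ imply

$$
\zeta=W(e_j-X^\top s),\qquad g=s+X\Theta\zeta. \tag{B.1}
$$

These relations are linear, so they also hold for the averages. By Proposition 3.1(b) and (A.3), the vectors $g^l,\zeta^l,s^l$ at level $\mu_l$ are $C\mu_l/\delta$-Lipschitz in $y$. Since $\sum_l\mu_l\le1/3$,

$$
\|\hat\zeta_j\|_\infty\le 1/L,\qquad \operatorname{Lip}(\hat g_j)+\operatorname{Lip}(\hat\zeta_j)\le C/(L\delta). \tag{B.2}
$$

### B.2 The gradient of the debiased estimator

**Proposition B.1.** *Suppose that $v_j(\mu_{L+1})\le\bar v$. Under the model of Assumption 2, and under every $\mathbb P_{I,b}$ with $|I|\le k_0$,*

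$$\mathbb E\|\nabla\hat\beta^c_j-\hat g_j\|^2\le C\omega_L^2 .$$

*The active set $S_l$ at level $\mu_l$ satisfies $\mathcal H(S_l)\le C\delta^{-2}\mathbb EN_l$.*

*Proof.* We omit the subscript $j$ from $\hat g,\hat\zeta,\hat s$. Put $u=\hat\varepsilon-\bar\varepsilon$. Changing at most $k_0$ coefficients moves $y$ by at most $C$, so $\|\mathbb Eu\|\le C$ under each of the laws considered.

By (A.1) and (A.3),

$$
\nabla\hat\beta^c_j=\hat s+X\Theta_0W_0(e_j-X^\top\hat s)+(\nabla\hat s)^\top u .
$$

Using (B.1) and the identity $\Theta_0W_0-\Theta_\delta W_\delta=W_0^\top(\Theta_0-\Theta_\delta)W_\delta$, we obtain

$$
\nabla\hat\beta^c_j-\hat g=XW_0^\top(\Theta_0-\Theta_\delta)\hat\zeta+(\nabla\hat s)^\top u. \tag{B.3}
$$

*Step 1: the direction $\hat s$ concentrates.* On the set where $S_l$ equals a given $S_0$, the Lipschitz function $(I-\Pi_{S_0})s^l$ vanishes, by Proposition 3.1(a). Therefore $\nabla s^l=\Pi_{S_l}\nabla s^l$ almost surely. This Jacobian has rank at most $N_l$ and operator norm at most $C\mu_l/\delta$. By (A.5), Jensen's inequality and Proposition 3.1(c),

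$$
\mathbb E\|\hat s-\mathbb E\hat s\|^2\le\frac CL\sum_l\mathbb E\|\nabla s^l\|_F^2\le\frac{C}{L\delta^2}\,\mathbb E\sum_l\mu_l^2N_l\le\frac C{L\delta^2}.
$$

*Step 2: the first term in (B.3).* By (B.1), $\hat\zeta$ is within $C\|\hat s-\mathbb E\hat s\|$ of $W_\delta w_0$, where $w_0=e_j-X^\top\mathbb E\hat s$ is deterministic and bounded. By Step 1 and Lemma A.4, the first term has $L^2$ norm at most

$$C\delta^{-1}L^{-1/2}+C\exp\big(-c\sqrt{\log(1/\delta)}\big).$$

*Step 3: the entropy of the active set.* Let $f_k=(|\zeta^l_k|-\mu_l/2)_+$. Exactly $N_l$ of these are nonzero, each is at most $\mu_l/2$, and $f_k=\mu_l/2$ when $k\in S_l$. Consequently,

$$
\sum_kf_k^2\le\mu_l^2N_l,\qquad \sum_k\|\nabla f_k\|^2\le C\delta^{-2}\mu_l^2N_l\quad\text{a.s.}
$$

Apply Lemma A.2(a) to $f_k$ and the event $\{k\in S_l\}$, use (A.5), and sum over $k$. This gives $\mathcal H(S_l)\le C\delta^{-2}\mathbb EN_l$.

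*Step 4: the second term in (B.3).* By Step 1, $\|(\nabla s^l)^\top u\|\le C\mu_l\delta^{-1}\|\Pi_{S_l}u\|$. Lemma A.2(b) and Step 3 yield

$$
\mathbb E\|(\nabla\hat s)^\top u\|^2\le\frac{C}{L\delta^4}\,\mathbb E\sum_l\mu_l^2N_l\le\frac{C}{L\delta^4}.
$$

With $\delta=L^{-1/8}$, both terms in (B.3) have $L^2$ norm at most $C\omega_L$. ∎

### B.3 Asymptotic normality

*Proof of Theorem 3.3.* Put $g=\sum_ja_j\hat g_j$ and $\zeta=\sum_ja_j\hat\zeta_j=a-X^\top g$. Let $F(b)$ be the error $a^\top(\hat\beta^c-\beta^\star)$ when $\beta^\star_I=b$. We use the same $\beta^\star_{I^c}$ and $\varepsilon$ for all $b$.

*Step 1: the error barely depends on $b$.* We have

$$\nabla_bF=-\zeta_I+X_I^\top\big(\nabla(a^\top\hat\beta^c)-g\big).$$

By (B.2) and Proposition B.1, this has $L^2$ norm at most $C\omega_L$ for every $b$. Integrating along a segment gives

$$
\|F(b)-F(b')\|_{L^2}\le C\omega_L\qquad\text{for all }b,b'\in[-\Lambda,\Lambda]^I. \tag{B.4}
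$$

The bound persists if $b'$ is replaced by the independent random vector $\beta^\star_I$. The variable $F(\beta^\star_I)$ has mean zero and variance $a^\top\Omega a$. Hence $|\mathbb EF(b)|\le C\omega_L$, and the standard deviation $\tau$ of $F(b)$ is within $C\omega_L$ of $(a^\top\Omega a)^{1/2}$.

*Step 2: a slowly varying gradient.* Fix $b$, and regard $F=F(b)-\mathbb EF(b)$ as a function of the Gaussian vector $z$ in (A.4). Define

$$
U(z)=\Big(\big(T_k'(z^{(1)}_k)(a_k-\zeta_k)\big)_{k\le p},\ \Xi g\Big).
$$

Proposition B.1 gives $\|\nabla_zF-U\|_{L^2}\le C\omega_L$, and $\|U\|\le C$. For $k\in I$ we have $T_k''=0$, and for $k\notin I$ we have $a_k=0$. Lemma A.1 and (B.2) therefore show that $U$ is $C/(L\delta)$-Lipschitz.

The Poincaré inequality gives $\tau\le C$. Bessel's inequality and Gaussian integration by parts give

$$
\tau\ge\Big(\sum_{k\in I}\big(\mathbb E\,\partial F/\partial z^{(1)}_k\big)^2\Big)^{1/2}\ge\sigma-C\omega_L .
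$$

This proves the variance bounds. From now on we may assume $\tau\ge\sigma/2$, since otherwise the total variation bound is trivial.

*Step 3: Stein's method.* Let $\tilde z$ be an independent copy of $z$, put $z_t=tz+\sqrt{1-t^2}\,\tilde z$, and define

$$
\Gamma=\int_0^1\langle\nabla_zF(z),\nabla_zF(z_t)\rangle\,dt .
$$

The Gaussian covariance identity [6, 18] states that $\mathbb E[F\varphi(F)]=\mathbb E[\varphi'(F)\Gamma]$ for every $C^1$ function $\varphi$ with bounded derivative. In particular $\mathbb E\Gamma=\tau^2$. Applying the identity to the solution of Stein's equation for a continuous test function with values in $[0,1]$ gives

$$
d_{\rm TV}(F,N(0,\tau^2))\le2\tau^{-2}\,\mathbb E|\Gamma-\tau^2| .
$$

Define $\Gamma_U$ in the same way as $\Gamma$, with $U$ in place of $\nabla_zF$. By Step 2, $\mathbb E|\Gamma-\Gamma_U|\le C\omega_L$, and $\Gamma_U$ is $C/(L\delta)$-Lipschitz in $(z,\tilde z)$. The Poincaré inequality then gives $\mathbb E|\Gamma-\tau^2|\le C\omega_L$.

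By Step 1, replacing $N(\mathbb EF(b),\tau^2)$ with $N(0,a^\top\Omega a)$ costs at most a further $C\omega_L$. ∎

*Proof of Corollary 3.5.* Since $h$ is even, changing the signs of columns changes the corresponding signs of $\hat\beta$ and leaves $\Theta$ and $\hat\varepsilon$ unchanged. It multiplies $\hat s_j$ by $E_{jj}$ and leaves $v_j$ unchanged. The error for the design $X_0E$ is therefore $E_{jj}$ times the error for the design $X_0$ with the symmetric signal $E\beta^\star$. Condition on $E_{jj}$ and apply Theorem 3.3 with $I=\{j\}$. ∎

## C. Proofs for Inference

### C.1 Bounded overlap

**Lemma C.1.** *Fix $\mu\in(0,1)$ and a diagonal matrix $\Theta$ with entries in $[0,1/\lambda]$. Suppose that $v_j(\mu/4)\le\bar v$ for all $j\in J$. The four matrices whose columns are the vectors $m$, $s$, $\zeta$ and $g$ of Proposition 3.1, as $j$ ranges over $J$, have operator norm at most $C_\mu$.*

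*Proof.* Fix $j\in J$. Let $g_0$ attain $v_j(\mu/4)$, and put $\zeta_0=e_j-X^\top g_0$. Then

$$\mu\|m\|_1=m^\top\zeta_0+s^\top(g_0-g)\le\tfrac14\mu\|m\|_1+C,$$

so $\|m\|_1\le C/\mu$. Also, $m$ has at most $\|\zeta\|^2/\mu^2\le C/\mu^2$ nonzero entries.

Join two indices $k$ and $i$ by an edge if $|P_{ki}|>\iota$, where $\iota=c\mu^2$. This graph does not depend on $j$, and its degrees are at most $\iota^{-2}$. Write $m=m'+m''$, where $m'$ is the part of $m$ on the component of $j$ in the subgraph induced by $\operatorname{supp}(m)\cup\{j\}$.

By (A.1) and (B.1), $\zeta=e_j-P(m+\Theta_{jj}e_j)$. Since $P\succeq0$,

$$
\mu\|m''\|_1=m''^\top\zeta\le-m''^\top P(m'+\Theta_{jj}e_j)\le\iota\,(\|m\|_1+1/\lambda)\,\|m''\|_1 .
$$

For small $c$ this forces $m''=0$. Thus $m$ is supported within graph distance $C/\mu^2$ of $j$.

The matrix with columns $m$ therefore has bounded entries, and at most $C_\mu$ nonzero entries in each row and column. This bounds its operator norm. The other three bounds follow from $s=Xm$ and (B.1). ∎

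### C.2 Confidence intervals

*Proof of Theorem 3.6.* Fix $L$ large enough that $\tau_j\ge\sigma/2$ for all $j\in J$, and write $F_j=\hat\beta^c_j-\beta^\star_j$. All sums below are over $j\in J$.

*Step 1: known parameters.* For a smooth bounded function $f$ with bounded derivative, let

$$\Psi=|J|^{-1}\sum_j1\{\beta^\star_j\in\mathcal B\}f(F_j/\tau_j).$$

Constants in this step may depend on $f$. Theorem 3.3 with $I=\{j\}$ gives $\mathbb E\Psi=\pi(\mathcal B)\,\mathbb Ef(Z)+O(\omega_L)$, where $Z\sim N(0,1)$.

Given $z$, the response is fixed and the coefficients are independent, with the law of $\beta^\star_j$ depending only on $\theta_j$. Hence $\operatorname{Var}(\Psi\mid z)\le C/p$, and

$$
\mathbb E[\Psi\mid z]=|J|^{-1}\sum_jf_j(\theta_j,\hat\beta^c_j),\qquad f_j(t,x)=\mathbb E\Big[1\{\beta^\star_j\in\mathcal B\}f\Big(\frac{x-\beta^\star_j}{\tau_j}\Big)\,\Big|\,\theta_j=t\Big].
$$

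Both partial derivatives of $f_j$ are bounded. For the derivative in $t$, this holds because it equals $\sigma^{-2}$ times a conditional covariance with the bounded variable $\beta^\star_j$.

By Lemma C.1, $\|\sum_jc_j\hat g_j\|\le C_L\sqrt p$ for any bounded weights $c_j$. Together with Proposition B.1, this bounds the $L^2$ norm of $\nabla_z\mathbb E[\Psi\mid z]$ by $C_Lp^{-1/2}+C\omega_L$. The Poincaré inequality now gives

$$
\mathbb E\big|\Psi-\pi(\mathcal B)\,\mathbb Ef(Z)\big|\le C\omega_L+C_Lp^{-1/2}. \tag{C.1}
$$

*Step 2: continuity in the parameters.* Let primes refer to a second model $(\pi',\sigma')$ with $\sigma'\in[\sigma/2,2\sigma]$, and put $\Delta=W_2(\pi,\pi')+|\sigma-\sigma'|$. Couple the coefficients optimally and take $\varepsilon'=(\sigma'/\sigma)\varepsilon$. Then

$$\mathbb E\|\beta^{\star\prime}-\beta^\star\|^2+\mathbb E\|X^\top(y'-y)\|^2\le Cp\Delta^2 .$$

With $u=\hat\varepsilon-\bar\varepsilon$, put $Y_j=\hat\beta_j-\beta^\star_j+\hat s_j^\top u$, so that $\nu_j=\mathbb EY_j$. We have

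$$
Y_j'-Y_j=(\hat\beta_j'-\hat\beta_j)-(\beta_j^{\star\prime}-\beta^\star_j)+\hat s_j'^\top(u'-u)+(\hat s_j'-\hat s_j)^\top u .
$$

By Section A.1 and Lemma C.1, the first three terms contribute at most $C_Lp\Delta$ to $\sum_j\mathbb E|Y_j'-Y_j|$. For the third term we use $s=Xm$, so that only $X^\top(u'-u)$ matters.

For the last term, consider one level of the grid. Proposition 3.1(b), Lemma C.1 and (A.3) give

$$
\sum_j\|s_j'-s_j\|^2\le C\sum_j\|(\Theta'-\Theta)\zeta_j\|^2\le C_L\|\Theta'-\Theta\|_F^2\le C_L\|X^\top(y'-y)\|^2 .
$$

The vector $s_j'-s_j$ lies in the range of $\Pi_{S_j\cup S_j'}$, where $S_j$ and $S_j'$ are the two active sets. Lemma A.2(b) and Proposition B.1 give $\mathbb E\|\Pi_{S_j\cup S_j'}u\|^2\le C_L$. By the Cauchy–Schwarz inequality, the last term also contributes at most $C_Lp\Delta$.

It follows that

$$\sum_j|\nu_j'-\nu_j|+\sum_j\mathbb E|F_j'-F_j|\le C_Lp\Delta .$$

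Theorem 3.3 and the bound on second moments give $\mathbb E|F_j|=\sqrt{2/\pi}\,\tau_j+O(\omega_L^{1/2})$ in each model. Hence $\sum_j|\tau_j'-\tau_j|\le C_Lp\Delta+Cp\,\omega_L^{1/2}$. Finally, Lemma C.1 gives $\sum_j|\hat s_j^\top(\bar\varepsilon'-\bar\varepsilon)|\le C_Lp\Delta$ for every response.

*Step 3: plugging in.* The last three bounds hold for all $(\pi',\sigma')$ simultaneously, so they may be evaluated at $(\hat\pi,\hat\sigma)$. This gives

$$
|J|^{-1}\sum_j\big(|\tilde\beta_j-\hat\beta^c_j|+|\hat\tau_j-\tau_j|\big)\le C\omega_L^{1/2}+o_P(1).
$$

Fix $\iota>0$. Outside a fraction $(C\omega_L^{1/2}+o_P(1))/\iota$ of the coordinates, the event $\{\tilde\beta_j-\beta^\star_j\le t\hat\tau_j\}$ lies between the two events $\{F_j/\tau_j\le t\pm C(1+|t|)\iota\}$. Bound their indicators by smooth functions and apply (C.1). Then let $p\to\infty$, $L\to\infty$ and $\iota\to0$, in this order. ∎

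### C.3 Estimating the prior and the noise level

*Proof of Proposition 3.7.* Let $\chi_i$ be the cumulants of $\pi$. Put $\hat\chi_1=0$ if $\pi$ is known to be symmetric, and $\hat\chi_1=\mathbf 1^\top X^\top y/\|X\mathbf 1\|^2$ otherwise. In the second case $\hat\chi_1$ is unbiased, with variance at most $C/\|X\mathbf 1\|^2$. In both cases $\hat\chi_1$ is consistent, and $\hat y=y-\hat\chi_1X\mathbf 1$ is within $O_P(1)$ in Euclidean norm of $y^0=y-\chi_1X\mathbf 1$.

If $\sigma$ is unknown, we use two quadratic statistics, as in [7]. The variables $\|y^0\|^2$ and $\|X^\top y^0\|^2$ have variances $O(p)$, by (A.5). Their means are

$$\chi_2\operatorname{tr}A+n\sigma^2\qquad\text{and}\qquad\chi_2\operatorname{tr}A^2+\sigma^2\operatorname{tr}A .$$

The determinant of this linear system has absolute value $n\operatorname{tr}A^2-(\operatorname{tr}A)^2\ge cn^2$, and $n\ge\operatorname{tr}A\ge\kappa p$. Solving the system with $\hat y$ in place of $y^0$ gives a consistent $\hat\sigma$.

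Next, assume without loss of generality that $\bar v\ge1$. For $j\in J$, let $g_j$ solve (1.1) with $\Theta=0$ and $\mu=1/(8\bar v)$. Fix $i\ge2$. By Lemma C.1 and (A.5), the average of $(g_j^\top y^0)^i$ over $J$ has variance $O(1/p)$. Replacing $y^0$ by $\hat y$ changes this average by $o_P(1)$.

The variable $g_j^\top y^0$ is centered, and its $i$th cumulant is

$$\chi_i\sum_k(X^\top g_j)_k^i+\sigma^2\|g_j\|^21\{i=2\}.$$

The average therefore has mean $c_i\chi_i+Q_i(\sigma^2,\chi_2,\dots,\chi_{i-1})$. Here $Q_i$ is a known polynomial whose coefficients are bounded uniformly in $p$, and $c_i$ is the average of $\sum_k(X^\top g_j)_k^i$. The constraint in (1.1) gives $c_2\ge(7/8)^2$, and $c_i\ge(7/8)^i-8^{2-i}>0$ for $i\ge3$.

Solving these equations recursively estimates every cumulant consistently, and hence every moment. Let $\hat M_i$ be the estimated moments. Choose $\hat\pi$ to minimize, within $1/p$,

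$$\sum_{i\ge1}2^{-i}\min\Big\{1,\Big|\hat M_i-\int x^i\,d\pi'(x)\Big|\Big\}$$

over laws $\pi'$ on $[-\Lambda,\Lambda]$. All moments of $\hat\pi$ converge in probability to those of $\pi$. On a compact interval, this implies convergence in $W_2$. ∎

## D. Proofs for Section 4

### D.1 Necessity

*Proof of Theorem 4.1.* Suppose that $v_j^*<\infty$. Choose $L\to\infty$ so slowly that $v_j(\mu_{L+1})\le v_j^*+1$ for all large $p$, and apply Theorem 3.3.

For the lower bound, fix $\mu\in(0,1)$ and $0<M<\limsup_pv_j(\mu)^{1/2}$. Along a subsequence, the set $\{X^\top g:\|g\|\le M\}$ is disjoint from the cube of radius $\mu$ around $e_j$. A separating hyperplane provides $u$ with $M\|Xu\|<u_j-\mu\|u\|_1$. After normalizing so that $u_j=1$, we have $\|u\|_1\le1/\mu$ and $\|Xu\|\le1/M$.

Fix $\iota\in(0,1)$, and delete the entries of $u$ that are smaller than $\mu\iota^2$ in absolute value. The deleted part has Euclidean norm at most $\iota$. The remaining vector $u'$ has support $I\ni j$ of size at most $(\mu\iota)^{-2}$, and $\|Xu'\|\le1/M+\iota$.

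Compare $b=0$ with $b=tu'_I$, where $t=\Lambda\mu$. The two laws of $y$ are within total variation distance $2\Phi(t\|Xu'\|/(2\sigma))-1$. The two laws of a regular Gaussian estimator are at distance $2\Phi(t/(2\tau_p))-1+o(1)$. A statistic cannot increase total variation distance, so $\liminf\tau_p\ge\sigma/(1/M+\iota)$ along the subsequence. Let $\iota\to0$, and take the supremum over $M$ and $\mu$. ∎

### D.2 Recovering the Spectrum-Aware estimator

*Proof of Theorem 4.3.* Write $X=X_0O$, with $X_0$ deterministic and $O$ Haar distributed. Probabilities now include $O$. Fix $L$. By concentration on the sphere, the entries of $A-(\operatorname{tr}A/p)I$ tend to zero uniformly, in probability. Hence Assumption 1 and the bound $v_j(\mu_{L+1})\le\bar v$ hold with probability tending to one, for suitable constants $\kappa$ and $\bar v$.

Let $P^{(j)}$ and $W^{(j)}$ be defined as in Section A.1, from $\Theta_\delta$ with its $j$th entry set to zero. Put $q=P^{(j)}e_j$, so that $\|q\|\le1$ and $q_j\ge(1-\rho)\|x_j\|^2$.

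*Step 1: $q$ is close to a deterministic multiple of $e_j$.* The joint law of $(A,X^\top y,\beta^\star)$ is unchanged if $O$ is taken to be Haar on $SO(p)$. The matrix $\Xi$ does not depend on $O$, so (A.4) makes $q$ a function of $(O,z)$.

Give this space the metric $p\|dO\|_F^2+\|dz\|^2$. Haar measure on $SO(p)$ satisfies a logarithmic Sobolev inequality with constant $C/p$ in the Frobenius metric [17, Chapter 5]. By tensorization, (A.5) holds on the product space, with gradients taken in the new metric.

For a unit tangent vector, $\|dA\|_{\rm op}\le2p^{-1/2}$. The equation for $r$ in Section A.1 gives

$$\|dr\|\le R:=C\big(1+p^{-1/2}\|\theta\|+p^{-1/2}\|X_0^\top\Xi z^{(2)}\|\big),\qquad \mathbb ER^4\le C .$$

Differentiating the definition of $q$ gives

$$
dq=W^{(j)}(dA)W^{(j)\top}e_j-P^{(j)}(d\Theta^{(j)})q .
$$

Therefore

$$\|\nabla q\|_F\le CR/\delta,\qquad \|\nabla q_j\|\le Cp^{-1/2}+CR\delta^{-1}\max_{k\ne j}|q_k| .$$

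The entries $q_k$ with $k\neq j$ are exchangeable, so $\alpha_k=\mathbb P(|q_k|>t)\le1/((p-1)t^2)$ for each $t>0$. Summing Lemma A.2(a) over $k\ne j$ gives

$$t^2\log\big((p-1)t^2\big)\sum_{k\ne j}\alpha_k\le C\delta^{-2}.$$

Hence $\max_{k\ne j}|q_k|\to0$ in probability. The Poincaré inequality now shows that $q_j-\bar q\to0$ in probability, where $\bar q=\mathbb Eq_j\ge c$.

*Step 2: the program returns a multiple of $x_j$.* By the Sherman–Morrison formula, $Pe_j=q/(1+\Theta_{jj}q_j)$. Consider the candidate $s=t_lx_j$, where

$$t_l=\big(1-\mu_l(1+\Theta_{jj}q_j)\big)_+/q_j .$$

By (A.1) and (B.1), it corresponds to $\zeta=e_j-(t_l+\Theta_{jj})Pe_j$. Either $t_l>0$ and $\zeta_j=\mu_l$, or $t_l=0$ and $0<\zeta_j\le\mu_l$. By Step 1, the other entries of $\zeta$ are uniformly $o_P(1)$.

Proposition 3.1(a) shows that, with probability tending to one, this candidate is the solution at every level $l\le L$. Writing $\psi=X^\top\hat\varepsilon$, we conclude that with probability tending to one

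$$
\hat\beta^u_j=\hat\beta_j+\hat t\,\psi_j,\qquad |\hat t-1/\bar q|\le C/L. \tag{D.1}
$$

*Step 3: identifying the constant.* Given a design satisfying the conditions above, (B.4) and $\mathbb E\beta^\star_j=0$ imply

$$\big|\mathbb E[\beta^\star_j(\hat\beta^u_j-\beta^\star_j)\mid X]\big|\le C\omega_L .$$

On such designs $\hat\beta^u_j$ has bounded second moment. So do $\hat\beta_j$ and $\psi_j$ on every design with $\|X\|_{\rm op}\le1$, by oddness and (A.5). Thus (D.1) yields

$$
\big|\mathbb E[\beta^\star_j(\hat\beta_j+\psi_j/\bar q-\beta^\star_j)]\big|\le C\omega_L+o(1). \tag{D.2}
$$

We now use [14, Theorems C.1 and C.2]. They provide constants $\gamma_*,\tau_*>0$ for which the following holds almost surely. First, $\widehat{\sf adj}\to\gamma_*$. Second, the empirical law of $(\beta^\star,\hat\beta,\hat\beta+\psi/\gamma_*)$ converges in $W_2$ to the law of $(\mathsf B,\operatorname{Prox}_{h/\gamma_*}(\mathsf Y),\mathsf Y)$. Here $\mathsf B$ has the law of a coefficient and $\mathsf Y=\mathsf B+\sqrt{\tau_*}\,\mathsf Z$, with $\mathsf Z$ an independent standard normal variable.

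By exchangeability and uniform integrability, the expectation in (D.2) tends to zero when $\bar q$ is replaced by $\gamma_*$. Likewise,

$$
\mathbb E[\beta^\star_j\psi_j]\to\gamma_*\,\mathbb E\big[\mathsf B\big(\mathsf Y-\operatorname{Prox}_{h/\gamma_*}(\mathsf Y)\big)\big]>0 .
$$

The limit is positive because $x-\operatorname{Prox}_{h/\gamma_*}(x)$ is odd and strictly increasing, and $\mathsf B$ is not identically zero. Subtracting the two relations gives

$$\limsup_{p\to\infty}|1/\bar q-1/\gamma_*|\le C'\omega_L,$$

with $C'$ independent of $L$. Combining this with (D.1) and $\widehat{\sf adj}\to\gamma_*$ proves the theorem. ∎
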